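\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\cl}{cl}

\title{Connected Demand and Weak Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
An allocation rule can be implemented with transfers only if it is weakly monotone. We ask for which type spaces and valuations, linear or not, the converse holds for all rules with finite range. With a compact connected type space and a rich outcome space, it holds exactly when two conditions are met: the types that demand any given option from a priced menu form a connected set, and the type space has no holes. If either condition fails, no bound on the length of Rochet's cycles is enough. For smooth valuations in the standard setting of optimal transport, the characterization reduces to the Ma--Trudinger--Wang condition together with a convexity property of the type space.
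\end{abstract}

\section{Introduction}

In the textbook screening model, an allocation rule is implementable if and only if it is monotone. This reduces implementability to comparisons between two types at a time. In general environments, Rochet (1987) shows that one must instead check cycles of types of every length. The condition for cycles of length two is called \emph{weak monotonicity}, and a long line of work asks when it is enough.

For linear valuations the answer is convexity. Saks and Yu (2005) prove that on a convex type space every weakly monotone rule with finite range is implementable. Ashlagi, Braverman, Hassidim, and Monderer (2010) prove a converse when outcomes are lotteries. For nonlinear valuations there are several sufficient conditions, but to our knowledge none has been shown to be necessary. This paper gives a necessary and sufficient condition.

Consider an agent with payoff $v(y,\theta)-p$, where $y$ is an outcome, $\theta\in\Theta$ is her type, and $p$ is a payment. Say that there is \emph{connected demand} if, whenever she faces a finite menu of priced outcomes, the types for whom a given option is optimal form a connected set. Proposition \ref{prop:suff} shows that weak monotonicity suffices if there is connected demand and $\Theta$ has no holes, in a sense satisfied by convex sets and by spheres of dimension at least two. The result needs no linear structure and no assumption about indifferences.

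Our main result, Proposition \ref{prop:main}, is that both conditions are also necessary when $\Theta$ is compact and connected and the outcome space is rich. Roughly, richness means that any outcome can be approximated by a menu that sorts types finely. The failure of weak monotonicity is then as severe as it can be. For every $k$, some rule with finite range passes Rochet's test on all cycles of at most $k$ types and is not implementable. So in rich environments either two-cycles suffice or no bounded cycle length does.

Section \ref{sec:smooth} turns to smooth valuations for which an agent's marginal values identify her type. There the characterization becomes a convexity condition in the space of marginal values (Proposition \ref{prop:smooth}). Under standard regularity assumptions, its differential form is the condition of Ma, Trudinger, and Wang (2005) that governs the regularity of optimal transport (Corollary \ref{cor:mtw}). The test is easy to apply. With $v(y,\theta)=\theta\cdot y+\kappa\|\theta\|^2\|y\|^2$ on the unit ball and $|\kappa|\le 1/4$, weak monotonicity suffices if and only if $\kappa\ge0$. With $v(y,\theta)=-\|y-\theta\|^\alpha$ and $\alpha\ge1$ on a convex body, it suffices if and only if $\alpha$ is $1$ or $2$. Both statements are for two or more dimensions.

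\paragraph{Related Literature.}
Besides Saks and Yu (2005), sufficiency results for linear valuations include Bikhchandani et al.\ (2006) and Archer and Kleinberg (2014). Ashlagi et al.\ (2010) show that with lotteries over finitely many alternatives, weak monotonicity suffices on a domain of dimension at least two if and only if the domain's closure is convex. For compact connected domains, their theorem is the linear case of Proposition \ref{prop:smooth}.

Beyond convex domains and linear valuations, Carbajal and M\"uller (2015) assume that the domain admits certain monotonic transformations. Berger, M\"uller, and Naeemi (2017) reduce implementability on a convex type space to implementability along line segments. Kartik and Kleiner (2024) deduce that weak monotonicity suffices under \emph{convex choice}, which requires the types that choose an option to form a convex set. They also introduce \emph{connected choice}, which they tie to the sufficiency of local incentive constraints. Connected demand is its counterpart for weak optimality with transfers, and the second step in the proof of Proposition \ref{prop:suff} uses a maximal-set argument of the same kind as theirs.

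The closest sufficiency result is that of Kushnir and Lokutsievskiy (2021). They use simple connectedness of the domain, together with connectedness and local-to-global conditions on the allocation rule. The first step in the proof of Proposition \ref{prop:suff} is a version of their topological argument. Our second step shows that connected demand makes a separate local-to-global condition unnecessary. None of the papers in this paragraph or the previous one has a counterpart to our necessity result.

The link between connected contact sets and the Ma--Trudinger--Wang condition is due to Loeper (2009), with a direct proof of sufficiency by Kim and McCann (2010). We use it in Section \ref{sec:smooth}. Figalli, Kim, and McCann (2011) show that a strengthening of that condition makes multidimensional screening a convex program. What is new here is that the condition itself decides whether weak monotonicity suffices.

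\section{Connected Demand and Implementability}
\label{sec:general}

The agent's type $\theta$ lies in a metric space $(\Theta,d)$, and outcomes lie in a nonempty set $Y$. We assume throughout that $v_y:=v(y,\cdot)$ is continuous for each $y\in Y$. An \emph{allocation rule} $f:\Theta\to Y$ is \emph{implementable} if there are payments $\pi:f(\Theta)\to\R$ such that, for every $\theta$, the outcome $f(\theta)$ maximizes $v(y,\theta)-\pi(y)$ over $y\in f(\Theta)$.\footnote{By the taxation principle, this is the usual notion. With several agents and private values, dominant-strategy implementability is this requirement for each agent and each profile of the others' reports.}

The rule is \emph{$k$-monotone} if for all $j\le k$ and all $\theta_1,\dots,\theta_j$, with $\theta_{j+1}:=\theta_1$,
\begin{equation}
\label{e:cycle}
\sum_{i=1}^j\big[v(f(\theta_i),\theta_i)-v(f(\theta_{i+1}),\theta_i)\big]\ge0.
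\end{equation}
Rochet (1987) proves that $f$ is implementable if and only if it is $k$-monotone for all $k$. Weak monotonicity is $2$-monotonicity. We say that \emph{weak monotonicity suffices} if every weakly monotone rule with finite range is implementable. Equivalently, whenever finitely many outcomes are assigned so that no two types gain in total from a swap, no finite group of types gains in total from a reshuffle.

A \emph{menu} is a finite nonempty list of options $(y_b,p_b)_{b\in B}$ in $Y\times\R$, where outcomes may repeat. Option $b$ has payoff $w_b:=v_{y_b}-p_b$. The menu's \emph{indirect utility} is $W:=\max_b w_b$, and the \emph{demand set} of $b$ is $D_b:=\{\theta:w_b(\theta)=W(\theta)\}$. Since prices are arbitrary, the demand sets of options with outcome $y$ are the sets
\begin{equation}
\label{e:demand}
\{\theta: v_y(\theta)-v_{z_j}(\theta)\ge r_j\text{ for } j=1,\dots,J\},\qquad z_j\in Y,\ r_j\in\R.
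\end{equation}

\begin{definition}
There is \emph{connected demand} if every demand set of every menu is connected (possibly empty).
\end{definition}

\begin{definition}
$\Theta$ has \emph{no holes} if every continuous $\varphi:\Theta\to\R/\Z$ has a \emph{lift}, that is, a continuous $\tilde\varphi:\Theta\to\R$ with $\tilde\varphi\equiv\varphi \pmod 1$.
\end{definition}

A simply connected and locally path-connected space has no holes. This covers convex sets and spheres of dimension at least two. A circle, an annulus, and a torus all have holes.

\subsection{Sufficiency of Weak Monotonicity}

Two examples show what can go wrong. In the first, the type space has no holes but demand is disconnected.

\begin{example}
\label{eg:disconnected}
Let $\Theta=[-2,2]$ and $Y=\{a,b,c\}$, with $v_a=\theta^2$, $v_b=-\theta$, and $v_c=\theta$. At equal prices, $a$ is demanded at both ends of the interval but not throughout. Assign $b$ on $[-1,0)$, assign $c$ on $[0,3/2)$, and assign $a$ elsewhere. This rule is weakly monotone. Indeed, $v_c-v_b$ is increasing; $v_a-v_b$ is at most $0$ where $b$ is assigned and at least $0$ where $a$ is; and $v_a-v_c$ is at most $3/4$ where $c$ is assigned and at least $3/4$ where $a$ is. But the boundary types $-1$, $0$, and $3/2$ must be indifferent between the adjacent outcomes. That requires $\pi(a)=\pi(b)=\pi(c)$ and $\pi(a)=\pi(c)+3/4$. \hfill$\diamond$
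\end{example}

In the second, demand is connected but there is a hole.

\begin{example}
\label{eg:circle}
Let $\Theta=Y=\R/\Z$ and $v(y,\theta)=-d(y,\theta)^2$, where $d$ is arc length. As a function of $x=\theta-y\in[-1/2,1/2]$, the difference $v_y-v_z$ is a minimum of affine functions. So each set \eqref{e:demand} is an arc or the whole circle. Assign $y\in\{0,1/3,2/3\}$ to the types in $[y-1/12,\,y+1/4)$. The difference $v_{y+1/3}-v_y$ is at most $1/18$ where $y$ is assigned and at least $1/18$ where $y+1/3$ is assigned, with equality at the common boundary. Hence the rule is weakly monotone, but payments would have to rise by $1/18$ at each step around the circle. \hfill$\diamond$
\end{example}

There are no other obstacles.

\begin{proposition}
\label{prop:suff}
If there is connected demand and $\Theta$ has no holes, then weak monotonicity suffices.
\end{proposition}

Proofs are collected in Appendix \ref{app:main}. The argument has two steps. Weak monotonicity provides a price \emph{difference} for each pair of outcomes in the range. Because there are no holes, the differences between neighboring outcomes come from a single price vector. Connected demand then implies that no type envies a distant outcome at those prices. Convex choice on a convex type space implies both hypotheses, so the proposition contains the finite-range theorems of Saks and Yu (2005) and Kartik and Kleiner (2024).

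\subsection{Rich Environments}

A converse needs enough outcomes. With only two outcomes, weak monotonicity suffices whatever the shape of demand. For the rest of the paper, $\Theta$ is compact and connected.

\begin{definition}
\label{def:rich}
The environment is \emph{rich} if for every $y\in Y$ and $\e>0$ there is a menu with $\sup_\Theta|W-v_y|<\e$ whose demand sets all have diameter less than $\e$.
\end{definition}

That is, offering $y$ to everyone can be replaced by an offer that leaves each type almost as well off and almost reveals her type. The leading case is the following.

\begin{definition}
\label{def:twist}
The environment is \emph{twisted} if $Y$ is an open subset of $\R^n$, both $v$ and $\nabla_yv$ are continuous on $Y\times\Theta$, and for each $y$ the map $q_y(\theta):=\nabla_yv(y,\theta)$ is injective.
\end{definition}

The vector $q_y(\theta)$ lists the agent's marginal values at $y$. When $n=1$ and $\Theta$ is an interval, its injectivity is the Spence--Mirrlees condition.

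\begin{remark}
\label{rem:rich}
Every twisted environment is rich. So is every environment in which $\Theta=Y$ is a compact connected Riemannian manifold and $v=-d^2$. Appendix \ref{app:rich} proves both claims.
\end{remark}

\begin{proposition}
\label{prop:main}
Let $\Theta$ be compact and connected, and let the environment be rich. The following are equivalent:
\begin{enumerate}
\item weak monotonicity suffices;
\item for some $k\ge2$, every $k$-monotone rule with finite range is implementable;
\item there is connected demand and $\Theta$ has no holes.
\end{enumerate}
\end{proposition}

\paragraph{Proof idea.}
Suppose that some option's demand set has two separate pieces. Use richness to replace the competing options by a menu with very small demand sets. Then give a slight discount on the original option, but only to types near one of the pieces. Since the discount is slight, consecutive types in a cycle that violates \eqref{e:cycle} must nearly demand a common option. The competing demand sets are so small that a cycle of at most $k$ such types cannot reach both pieces. So the rule is $k$-monotone. It is not implementable, because on a connected type space the rule determines payoffs up to a constant, and one outcome would then need two prices.

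If instead $\Theta$ has a hole, we take a menu with small demand sets and let its prices drift slowly as one travels around the hole. A short cycle cannot go around, so it does not detect the drift.

\medskip

The two conditions in statement 3 play different roles. Connected demand is a property of valuations and types together, whereas holes depend on the type space alone. For squared distance on a round sphere of dimension at least two, demand sets are connected (Kim and McCann, 2010; Loeper, 2011), so weak monotonicity suffices. On the circle of Example \ref{eg:circle}, no bound on cycle length does.

\section{Smooth Valuations}
\label{sec:smooth}

In a twisted environment, each outcome $y$ supplies a coordinate system $q_y$ for the type space. Connected demand turns out to mean that demand for $y$ is convex in $y$'s own coordinates.

\begin{definition}
A twisted environment is \emph{marginally convex} if for all $y,z\in Y$ and $r\in\R$, the set
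\[
q_y\big(\{\theta:v_y(\theta)-v_z(\theta)\ge r\}\big)
\]
is convex.
\end{definition}

Taking $z=y$ and $r=0$ shows that $q_y(\Theta)$ must be convex.

\begin{proposition}
\label{prop:smooth}
Let $\Theta$ be compact and connected, and let the environment be twisted. Weak monotonicity suffices if and only if the environment is marginally convex. If it is not, then for every $k$ some $k$-monotone rule with finite range is not implementable.
\end{proposition}

With $v(y,\theta)=y\cdot\theta$ we have $q_y(\theta)=\theta$, and marginal convexity is convexity of $\Theta$. In general the coordinates vary with $y$, so the condition is weaker than asking for one labeling of types in which all demand sets are convex.

\begin{example}
\label{eg:quartic}
Let $n\ge2$. Let $\Theta$ be the closed and $Y$ the open unit ball of $\R^n$, and let
\[
v(y,\theta)=\theta\cdot y+\kappa\|\theta\|^2\|y\|^2,\qquad |\kappa|\le1/4.
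\]
Then weak monotonicity suffices if and only if $\kappa\ge0$. For $\kappa>0$ convex choice fails, and when $n=2$ no relabeling of types restores it. Appendix \ref{app:example} verifies these claims.\footnote{Valuations $\theta\cdot y+F(\theta)G(y)$ with convex $F$ and $G$ are a standard example in transport theory; see Ma, Trudinger, and Wang (2005) and Figalli, Kim, and McCann (2011).} \hfill$\diamond$
\end{example}

\subsection{A Differential Test}

Call the environment \emph{regular} if the following hold.
\begin{itemize}
\item $Y$ and $\intr\Theta$ are bounded connected open subsets of $\R^n$, and $\Theta=\cl(\intr\Theta)$.
\item $v$ is $C^4$ on a neighborhood of $\cl Y\times\Theta$.
\item On $\cl Y\times\Theta$, the maps $\theta\mapsto\nabla_yv(y,\theta)$ and $y\mapsto\nabla_\theta v(y,\theta)$ are injective and $\det D^2_{y\theta}v\ne0$.
\item $\nabla_\theta v(Y,\theta)$ is convex for every $\theta$.
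\end{itemize}
Let $A_y(q):=D^2_{yy}v\big(y,q_y^{-1}(q)\big)$ be the curvature of the agent's valuation at $y$, written as a function of her marginal values there. The (weak) \emph{Ma--Trudinger--Wang condition} requires that for all $y\in Y$, $q\in q_y(\intr\Theta)$, and orthogonal $\xi,\eta\in\R^n$,
\begin{equation}
\label{e:mtw}
\frac{d^2}{ds^2}\Big|_{s=0}\ \xi^{T}A_y(q+s\eta)\,\xi\ \ge\ 0.
\tag{MTW}
\end{equation}

\begin{corollary}
\label{cor:mtw}
In a regular environment, weak monotonicity suffices if and only if $q_y(\Theta)$ is convex for every $y\in Y$ and \eqref{e:mtw} holds.
\end{corollary}

When $n=1$, condition \eqref{e:mtw} is vacuous, which is why single crossing is all that one-dimensional screening requires. Linear valuations satisfy it with equality. They therefore lie on the boundary of the class for which weak monotonicity suffices, as Example \ref{eg:quartic} illustrates.

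\subsection{Spatial Preferences}

Our last result concerns an agent whose type is her ideal point.

\begin{corollary}
\label{cor:spatial}
Let $n\ge2$, let $\Theta\subset\R^n$ be compact and convex with nonempty interior, and let $Y=\intr\Theta$. For $v(y,\theta)=-\|y-\theta\|^\alpha$ with $\alpha\ge1$, weak monotonicity suffices if and only if $\alpha\in\{1,2\}$.
\end{corollary}

The two admissible exponents work for different reasons. With $\alpha=2$ demand sets are convex. With $\alpha=1$ they need not be convex, but each is star-shaped around its outcome.

\section{Conclusion}

We have characterized when weak monotonicity suffices in rich environments with a compact connected type space. It does so exactly when demand is connected and there are no holes, and otherwise no bounded cycle length is enough (Proposition \ref{prop:main}). In twisted environments the criterion is convexity in marginal values (Proposition \ref{prop:smooth}), and in regular ones it can be checked by differentiation (Corollary \ref{cor:mtw}).

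Our sufficiency result needs neither richness nor compactness, but our necessity result uses both. In particular, we do not characterize the environments in which weak monotonicity suffices when the set of outcomes is fixed and finite, or when outcomes have fewer dimensions than types. Those cases remain open.

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=2pt\parsep=0pt}
\item Archer, A. and R. Kleinberg (2014): ``Truthful Germs Are Contagious: A Local-to-Global Characterization of Truthfulness,'' \emph{Games and Economic Behavior}, 86, 340--366.
\item Ashlagi, I., M. Braverman, A. Hassidim, and D. Monderer (2010): ``Monotonicity and Implementability,'' \emph{Econometrica}, 78, 1749--1772.
\item Berger, A., R. M\"uller, and S. H. Naeemi (2017): ``Characterizing Implementable Allocation Rules in Multi-Dimensional Environments,'' \emph{Social Choice and Welfare}, 48, 367--383.
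\item Bikhchandani, S., S. Chatterji, R. Lavi, A. Mu'alem, N. Nisan, and A. Sen (2006): ``Weak Monotonicity Characterizes Deterministic Dominant-Strategy Implementation,'' \emph{Econometrica}, 74, 1109--1132.
\item Carbajal, J. C. and R. M\"uller (2015): ``Implementability under Monotonic Transformations in Differences,'' \emph{Journal of Economic Theory}, 160, 114--131.
\item Figalli, A., Y.-H. Kim, and R. J. McCann (2011): ``When Is Multidimensional Screening a Convex Program?'' \emph{Journal of Economic Theory}, 146, 454--478.
\item Kartik, N. and A. Kleiner (2024): ``Convex Choice,'' arXiv:2406.19063, revised version.
\item Kim, Y.-H. and R. J. McCann (2010): ``Continuity, Curvature, and the General Covariance of Optimal Transportation,'' \emph{Journal of the European Mathematical Society}, 12, 1009--1040.
\item Kushnir, A. I. and L. V. Lokutsievskiy (2021): ``When Is a Monotone Function Cyclically Monotone?'' \emph{Theoretical Economics}, 16, 853--879.
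\item Loeper, G. (2009): ``On the Regularity of Solutions of Optimal Transportation Problems,'' \emph{Acta Mathematica}, 202, 241--283.
\item Loeper, G. (2011): ``Regularity of Optimal Maps on the Sphere: The Quadratic Cost and the Reflector Antenna,'' \emph{Archive for Rational Mechanics and Analysis}, 199, 269--289.
\item Ma, X.-N., N. S. Trudinger, and X.-J. Wang (2005): ``Regularity of Potential Functions of the Optimal Transportation Problem,'' \emph{Archive for Rational Mechanics and Analysis}, 177, 151--183.
\item Rochet, J.-C. (1987): ``A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context,'' \emph{Journal of Mathematical Economics}, 16, 191--200.
\item Saks, M. and L. Yu (2005): ``Weak Monotonicity Suffices for Truthfulness on Convex Domains,'' in \emph{Proceedings of the 6th ACM Conference on Electronic Commerce}, 286--293.
\end{list}

\appendix

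\section{Main Appendix}
\label{app:main}

\subsection{Proof of Proposition \ref{prop:suff}}

Let $f$ be weakly monotone with finite range $R$. For distinct $a,b\in R$, weak monotonicity says that
\[
\sup_{f^{-1}(b)}(v_a-v_b)\le\inf_{f^{-1}(a)}(v_a-v_b).
\]
Choose numbers $t_{ab}$ between the two sides with $t_{ba}=-t_{ab}$, and set $t_{aa}:=0$. Define
\[
P_a:=\{\theta: v_a(\theta)-v_b(\theta)\ge t_{ab}\text{ for all }b\in R\}.
\]
Each $P_a$ is closed and contains $f^{-1}(a)$, so these sets are nonempty and cover $\Theta$. Each has the form \eqref{e:demand}, so it is connected. On $P_a\cap P_b$ we have $v_a-v_b=t_{ab}$.

\paragraph{Step 1: There are prices $(p_a)_{a\in R}$ with $t_{ab}=p_a-p_b$ whenever $P_a\cap P_b\ne\emptyset$.}
Consider arrays $(s_{ab})$, indexed by the pairs with $P_a\cap P_b\neq\emptyset$, that satisfy
\begin{equation}
\label{e:cocycle}
s_{ab}+s_{bc}=s_{ac}\quad\text{whenever }P_a\cap P_b\cap P_c\ne\emptyset.
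\end{equation}
The array $(t_{ab})$ is a solution. Since \eqref{e:cocycle} is a homogeneous linear system with integer coefficients, its solutions are spanned by integer solutions. It is thus enough to write an arbitrary integer solution as $s_{ab}=n_a-n_b$.

Let $\rho(\theta)$ be the minimum of $1$ and the numbers $\max_{b\in F}\dist(\theta,P_b)$, taken over the nonempty $F\subset R$ with $\bigcap_{b\in F}P_b=\emptyset$. The function $\rho$ is continuous and strictly positive. Let $\lambda_b(\theta)$ be proportional to $\max\{\rho(\theta)-\dist(\theta,P_b),0\}$, normalized so that $\sum_b\lambda_b(\theta)=1$. Each $\lambda_b$ is continuous, and it is positive on $P_b$. By the choice of $\rho$, for every $\theta$ the sets $P_b$ with $\lambda_b(\theta)>0$ have a common point.

For $\theta\in P_a$ define $\varphi_a(\theta):=\sum_b\lambda_b(\theta)s_{ab}$, summing over the $b$ with $P_a\cap P_b\neq\emptyset$. These include every $b$ with $\lambda_b(\theta)>0$. On $P_a\cap P_c$, equation \eqref{e:cocycle} gives
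\[
\varphi_a-\varphi_c=\sum_b\lambda_b\,(s_{ab}-s_{cb})=s_{ac}\in\Z.
\]
Hence the functions $\varphi_a$, taken modulo $1$, define a continuous map $\Theta\to\R/\Z$. As there are no holes, it has a lift $\tilde\varphi$. The function $\varphi_a-\tilde\varphi$ is continuous and integer-valued on the connected set $P_a$, so it equals a constant $n_a$. Evaluating at a point of $P_a\cap P_c$ gives $s_{ac}=n_a-n_c$.

\paragraph{Step 2: These prices implement $f$.}
Let $w_a:=v_a-p_a$. By Step 1, setting $U:=w_a$ on $P_a$ defines a continuous function on $\Theta$. Type $\theta$ obtains $U(\theta)$ from $f(\theta)$, so we must show that $U\ge w_c$ for each $c\in R$.

Fix $c$ and some $\theta_c\in P_c$. Write $h:=U-w_c$ and $g_b:=w_b-w_c$. The definitions of $P_b$ and $P_c$ give
\begin{equation}
\label{e:g}
h(\theta)=g_b(\theta)\ge t_{bc}-p_b+p_c\ge g_b(\theta_c)\qquad\text{for all }\theta\in P_b.
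\end{equation}
Suppose that $E:=\{\theta:h(\theta)<0\}$ is nonempty. Let
\[
I(\theta):=\{b\in R: g_b(\theta)<0\text{ and }g_b(\theta_c)<0\},
\]
and choose $\theta_0\in E$ for which $I(\theta_0)$ has the most elements. Put $r_b:=\max\{g_b(\theta_0),g_b(\theta_c)\}$, so that $r_b<0$ exactly when $b\in I(\theta_0)$. The set
\[
K:=\{\theta:g_b(\theta)\le r_b\text{ for all }b\in R\}
\]
has the form \eqref{e:demand} with $y=c$, so it is connected. It contains $\theta_0$ and $\theta_c$, and $h(\theta_0)<0=h(\theta_c)$. Hence there is $\theta'\in K$ with $h(\theta')<0$ and $h(\theta')>r_b$ for all $b\in I(\theta_0)$.

Since $\theta'\in K$, we have $I(\theta_0)\subset I(\theta')$. Take $e\in R$ with $\theta'\in P_e$. Then $h(\theta')=g_e(\theta')\le r_e$, so $e\notin I(\theta_0)$. But \eqref{e:g} gives $g_e(\theta_c)\le g_e(\theta')<0$, so $e\in I(\theta')$. As $\theta'\in E$, this contradicts the choice of $\theta_0$. \qed

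\subsection{Proof of Proposition \ref{prop:main}}

Statement 3 implies statement 1 by Proposition \ref{prop:suff}, and statement 1 implies statement 2. It remains to fix $k\ge2$, suppose that statement 3 fails, and construct a $k$-monotone rule with finite range that is not implementable.

Given a menu, a \emph{selection} is a map $\beta:\Theta\to B$. It induces the rule $f(\theta):=y_{\beta(\theta)}$. Its \emph{regret} is $\sup_\theta\,[W(\theta)-w_{\beta(\theta)}(\theta)]$. Write $D_b^\delta:=\{\theta:w_b(\theta)\ge W(\theta)-\delta\}$. If $D_b$ has diameter less than $\e$, then by compactness so does $D_b^\delta$ for all small $\delta>0$.

\begin{lemma}
\label{lem:local}
Suppose that $D_b^\delta$ has diameter less than $\e$ for all but at most one option $b$. Let $\beta$ be a selection with regret at most $\delta/k$. If the restriction of the induced rule to each set of diameter less than $k\e$ is implementable, then the rule is $k$-monotone.
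\end{lemma}

\begin{proof}
Otherwise, take a shortest cycle $\theta_1,\dots,\theta_j$ that violates \eqref{e:cycle}, so $j\le k$. Let $b_i:=\beta(\theta_i)$, with indices read cyclically. The $b_i$ are distinct. For if $b_i=b_l$ with $i<l$, then the sum in \eqref{e:cycle} splits into the sums for the two shorter cycles $(\theta_i,\dots,\theta_{l-1})$ and $(\theta_l,\dots,\theta_j,\theta_1,\dots,\theta_{i-1})$, one of which is negative.

Prices cancel around a cycle, so the violation can be written as
\[
\sum_{i=1}^j\big[W(\theta_i)-w_{b_{i+1}}(\theta_i)\big]<\sum_{i=1}^j\big[W(\theta_i)-w_{b_i}(\theta_i)\big]\le\delta.
\]
Every bracket is nonnegative, so $\theta_i$ and $\theta_{i+1}$ both lie in $D^\delta_{b_{i+1}}$. Thus $d(\theta_i,\theta_{i+1})<\e$ for all but at most one $i$, and the cycle has diameter less than $k\e$. The rule is implementable on this set of types, so \eqref{e:cycle} holds, a contradiction.
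\end{proof}

In both cases below we use the following fact. If payments $\pi$ implement a rule $f$ with finite range, then
\begin{equation}
\label{e:U}
U(\theta):=v(f(\theta),\theta)-\pi(f(\theta))=\max_{y\in f(\Theta)}\,[v(y,\theta)-\pi(y)]
\end{equation}
is continuous.

\paragraph{Case 1: Some demand set is disconnected.}
Let option $a$ of some menu have demand set $K_1\cup K_2$, where $K_1$ and $K_2$ are disjoint, nonempty, and compact. Since $\Theta$ is connected, the menu has other options. Let $V_0$ be the maximum of their payoffs, so that $K_1\cup K_2=\{w_a\ge V_0\}$. Let $3r:=\dist(K_1,K_2)$ and $N_i:=\{\theta:\dist(\theta,K_i)<r\}$. The open sets $N_1$ and $N_2$ are at distance at least $r$. By compactness there is $\eta>0$ with $w_a\le V_0-4\eta$ outside $N_1\cup N_2$.

Set $\e:=r/k$. Apply richness to the outcome of each option other than $a$, add that option's price to all prices in the resulting menu, and take the union of these menus. This gives a menu $B'$ whose demand sets have diameter less than $\e$ and whose indirect utility $V$ satisfies $|V-V_0|\le\eta$. Add to $B'$ option $a$ with its price reduced by $2\eta$, and call its payoff $\hat w:=w_a+2\eta$. Then
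\begin{equation}
\label{e:gap}
\hat w\ge V+\eta\ \text{ on }K_1\cup K_2,\qquad \hat w\le V-\eta\ \text{ outside }N_1\cup N_2.
\end{equation}
In the menu $B'\cup\{a\}$, choose $\delta>0$ such that $D^\delta_b$ has diameter less than $\e$ for every $b\in B'$. Let $\gamma:=\min\{\delta/k,\eta/2\}$ and define
\[
\tilde U:=\max\{V,\ \hat w+\gamma\mathbf 1_{N_2}\}.
\]
This function is continuous. Indeed, the boundary of $N_2$ lies outside $N_1\cup N_2$, so \eqref{e:gap} gives $\tilde U=V$ near that boundary. Let $\beta(\theta)$ be an option that attains $\tilde U(\theta)$, where option $a$ is credited with $\hat w+\gamma\mathbf 1_{N_2}$. Let $f$ be the induced rule. The regret of $\beta$ is at most $\gamma$.

A set $X$ of diameter less than $k\e=r$ misses $N_1$ or $N_2$. If it misses $N_2$, then on $X$ the selection is optimal in the menu $B'\cup\{a\}$. If it misses $N_1$, then by \eqref{e:gap} the selection is optimal on $X$ in the same menu with the price of $a$ reduced by a further $\gamma$. Either way $f$ is implementable on $X$. By Lemma \ref{lem:local}, $f$ is $k$-monotone.

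Suppose that $f$ is implementable, and let $U$ be as in \eqref{e:U}. The function $U-\tilde U$ is continuous, and its value at $\theta$ depends only on $\beta(\theta)$ and on whether $\theta\in N_2$. It takes finitely many values on the connected set $\Theta$, so it is constant. But by \eqref{e:gap}, option $a$ is selected on both $K_1$ and $K_2$, so $U-\hat w$ is the same constant on both. Since $\tilde U=\hat w$ on $K_1$ and $\tilde U=\hat w+\gamma$ on $K_2$, we have a contradiction.

\paragraph{Case 2: $\Theta$ has a hole.}
Let $\varphi:\Theta\to\R/\Z$ be continuous with no lift. Choose $\e>0$ such that any two types at distance less than $(k+2)\e$ have images under $\varphi$ at arc distance less than $1/4$. By richness, there is a menu whose demand sets have diameter less than $\e$. Discard the options that no type demands, and pick $\theta_b\in D_b$ for each remaining option. Choose $\delta>0$ such that every $D_b^\delta$ has diameter less than $\e$, and let $\gamma:=\delta/k$.

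Let $\sigma:\R/\Z\to[-1/4,1/4]$ be continuous with $\sigma(s \bmod 1)=s$ for $|s|\le1/4$. Define the continuous function
\[
\tilde U(\theta):=\max_b\big[w_b(\theta)+\gamma\,\sigma\big(\varphi(\theta_b)-\varphi(\theta)\big)\big].
\]
Let $\beta(\theta)$ attain the maximum, and let $f$ be the induced rule. The regret of $\beta$ is at most $\gamma/2$. Hence $\theta\in D^\delta_{\beta(\theta)}$, and so $d(\theta,\theta_{\beta(\theta)})<\e$.

Let $X$ have diameter less than $k\e$. The set $X':=X\cup\{\theta_b:b\in\beta(X)\}$ has diameter less than $(k+2)\e$. So there is a function $\phi:X'\to\R$, congruent to $\varphi$ modulo $1$, any two of whose values differ by less than $1/4$. For $\theta\in X$ and $b\in\beta(X)$ we then have $\sigma(\varphi(\theta_b)-\varphi(\theta))=\phi(\theta_b)-\phi(\theta)$. Thus each $\theta\in X$ finds $\beta(\theta)$ optimal in $\beta(X)$ at the prices $p_b-\gamma\phi(\theta_b)$, and $f$ is implementable on $X$. By Lemma \ref{lem:local}, $f$ is $k$-monotone.

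Suppose that $f$ is implementable, let $U$ be as in \eqref{e:U}, and put $\psi:=(U-\tilde U)/\gamma$. If $\beta(\theta)=b$, then $d(\theta,\theta_b)<\e$, and so
\[
\psi(\theta)=\frac{p_b-\pi(y_b)}{\gamma}-\sigma\big(\varphi(\theta_b)-\varphi(\theta)\big)
\equiv\frac{p_b-\pi(y_b)}{\gamma}-\varphi(\theta_b)+\varphi(\theta)\pmod 1.
\]
Therefore $\psi-\varphi$ is a continuous map from $\Theta$ to $\R/\Z$ with finitely many values. It is constant because $\Theta$ is connected. Subtracting a constant from $\psi$ gives a lift of $\varphi$, a contradiction. \qed

\subsection{Proof of Remark \ref{rem:rich}}
\label{app:rich}

Call a continuous $u:\Theta\to\R$ \emph{separating} if for each $\theta$ some option has a payoff $w_\theta\le u$ with equality at $\theta$ and nowhere else. It is enough to show that each $v_y$ is a uniform limit of separating functions. To see why, let $u$ be separating and fix $\e>0$. By compactness, for each $\theta$ there is $\delta_\theta\in(0,\e)$ such that $\{w_\theta+\delta_\theta\ge u\}$ has diameter less than $\e$. Finitely many of the open sets $\{w_\theta+\delta_\theta>u\}$ cover $\Theta$. The corresponding options, with prices reduced by $\delta_\theta$, form a menu with $u<W<u+\e$. Each of its demand sets lies in one of the sets $\{w_\theta+\delta_\theta\ge u\}$.

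\paragraph{Twisted environments.}
Fix $y$ and a closed ball $C\subset Y$ centered at $y$. Let $L$ bound $\|\nabla_yv\|$ on $C\times\Theta$. For $\tau>0$, the function
\[
u_\tau(\theta):=\max_{z\in C}\Big[v(z,\theta)-\frac{\|z-y\|^2}{2\tau}\Big]
\]
is continuous and satisfies $v_y\le u_\tau\le v_y+L^2\tau/2$. Any maximizer has $\|z-y\|\le2L\tau$. For small $\tau$ it is therefore interior to $C$, and $q_z(\theta)=(z-y)/\tau$. Since $q_z$ is injective, no $z$ is a maximizer for two types. So $u_\tau$ is separating.

\paragraph{Riemannian manifolds.}
Fix $y$ and $\tau\in(0,1)$. Given $\theta$, let $z$ lie a fraction $\tau$ of the way along a shortest geodesic from $y$ to $\theta$. The triangle and Cauchy--Schwarz inequalities give, for all $\theta'$,
\[
-d(z,\theta')^2-\frac{1-\tau}{\tau}\,d(y,z)^2\le-(1-\tau)\,d(y,\theta')^2.
\]
Equality holds exactly when $z$ lies a fraction $\tau$ of the way along a shortest geodesic from $y$ to $\theta'$. Geodesics do not branch, so this happens only for $\theta'=\theta$. Hence $(1-\tau)v_y$ is separating, and it converges uniformly to $v_y$ as $\tau\to0$. \qed

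\subsection{Proof of Proposition \ref{prop:smooth}}

Each $q_y$ is a homeomorphism from the compact set $\Theta$ onto its image. Under marginal convexity, the image of a set \eqref{e:demand} is an intersection of convex sets, so there is connected demand. Moreover, $\Theta$ is homeomorphic to a convex set, so it has no holes. By Remark \ref{rem:rich} and Proposition \ref{prop:main}, it remains to show that connected demand implies marginal convexity. Loeper (2009) proves a version of this implication assuming that $q_y(\Theta)$ is convex. The following argument does not need that assumption.

Let $E:=\{v_y-v_z\ge r\}$ contain distinct types $\theta_0$ and $\theta_1$. Put $q^i:=q_y(\theta_i)$ and $\eta:=q^1-q^0$, and let $q^*$ lie on the segment from $q^0$ to $q^1$. Let $\Xi$ consist of a basis of $\eta^\perp$ and the negatives of its vectors. For small $\tau>0$ and $\xi\in\Xi$, define $\Delta_\xi^\tau:=(v_{y+\tau\xi}-v_y)/\tau$. As $\tau\to0$, this function converges uniformly to $\xi\cdot q_y$. The set
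\[
K_\tau:=\big\{\theta\in E:\ \Delta^\tau_\xi(\theta)\le\max\{\Delta^\tau_\xi(\theta_0),\Delta^\tau_\xi(\theta_1)\}\text{ for all }\xi\in\Xi\big\}
\]
has the form \eqref{e:demand}, so it is connected. It contains $\theta_0$ and $\theta_1$, and hence a type $\theta^\tau$ with $\eta\cdot q_y(\theta^\tau)=\eta\cdot q^*$.

Let $\theta^*\in E$ be a limit point of $\theta^\tau$ as $\tau\to0$. Then $\eta\cdot q_y(\theta^*)=\eta\cdot q^*$. Since $\xi\cdot q^0=\xi\cdot q^1=\xi\cdot q^*$, we also have $\xi\cdot q_y(\theta^*)\le\xi\cdot q^*$ for all $\xi\in\Xi$. As $\Xi=-\Xi$, it follows that $q_y(\theta^*)=q^*$. So $q_y(E)$ is convex. \qed

\subsection{Proofs of Corollaries \ref{cor:mtw} and \ref{cor:spatial}}

The next lemma adapts the necessity argument of Loeper (2009).

\begin{lemma}
\label{lem:second}
Let a twisted environment be marginally convex. Let $S\subset q_y(\Theta)$ be a line segment such that $v(\cdot,\theta)$ is twice differentiable at $y$ whenever $q_y(\theta)\in S$. If $\xi$ is orthogonal to $S$, then $a(q):=\xi^TA_y(q)\xi$ is convex on $S$.
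\end{lemma}

\begin{proof}
Take distinct $q^0,q^1\in S$ and let $\eta:=q^1-q^0$. Choose $\mu\in\R$ so that $a(q)+\mu\,\eta\cdot q$ has the same value at $q^0$ and $q^1$. Let $z_\tau:=y+\tau\xi+\tfrac12\tau^2\mu\eta$. For $q=q_y(\theta)\in S$,
\[
v_{z_\tau}(\theta)-v_y(\theta)=\tau\,\xi\cdot q+\tfrac12\tau^2\big[a(q)+\mu\,\eta\cdot q\big]+o(\tau^2).
\]
By marginal convexity the left side is quasiconvex in $q$, and $\xi\cdot q$ is constant on $S$. Letting $\tau\to0$ shows that between $q^0$ and $q^1$, the function $a(q)+\mu\,\eta\cdot q$ is at most its common value at those two points. So $a$ lies below its chord.
\end{proof}

For the converse we use the following theorem, stated in our notation. It is due to Loeper (2009); see Kim and McCann (2010, Theorem 3.1), applied to the cost $c=-v$.

\begin{quote}
\emph{In a regular environment, suppose that $q_y(\intr\Theta)$ is convex for every $y\in Y$ and that \eqref{e:mtw} holds. Then $q_y(D\cap\intr\Theta)$ is convex for every $y\in Y$ and every set $D$ of the form \eqref{e:demand}.}
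\end{quote}

\begin{proof}[Proof of Corollary \ref{cor:mtw}]
A regular environment is twisted, and its type space is compact and connected. If weak monotonicity suffices, then Proposition \ref{prop:smooth} gives marginal convexity. Hence each $q_y(\Theta)$ is convex, and Lemma \ref{lem:second} yields \eqref{e:mtw}.

Conversely, suppose that each $q_y(\Theta)$ is convex and \eqref{e:mtw} holds. By invariance of domain, $q_y(\intr\Theta)$ is the interior of $q_y(\Theta)$, so it is convex and the quoted theorem applies. Let $\theta_0$ and $\theta_1$ satisfy $v_y-v_z\ge r$. For any $\e>0$, they are limits of interior types that satisfy $v_y-v_z\ge r-\e$. By the quoted theorem and the continuity of $q_y^{-1}$, this weaker inequality holds at every type whose image lies on the segment from $q_y(\theta_0)$ to $q_y(\theta_1)$. Letting $\e\to0$ gives marginal convexity, and Proposition \ref{prop:smooth} applies.
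\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:spatial}]
The convex set $\Theta$ has no holes. If $\alpha=2$, then $v_y-v_z$ is affine, so demand sets are convex. If $\alpha=1$ and $\theta'$ lies on the segment from $\theta$ to $y$, then for every $z$,
\[
\|z-\theta'\|-\|y-\theta'\|\ge\|z-\theta\|-\|\theta-\theta'\|-\|y-\theta'\|=\|z-\theta\|-\|y-\theta\|.
\]
So every nonempty set \eqref{e:demand} is star-shaped around $y$. In both cases Proposition \ref{prop:suff} applies.

Now let $\alpha>1$ and $\alpha\ne2$. The environment is twisted, with $q_y(\theta)=\alpha\|\theta-y\|^{\alpha-2}(\theta-y)$ and $q_y(y)=0$. Fix $y$ and orthogonal unit vectors $e$ and $\xi$. For small $|s|$, the types $\theta=y+se$ are mapped onto a segment through $0$ in direction $e$. On that segment, for $q\ne0$,
\[
\xi^TA_y(q)\xi=-\alpha|s|^{\alpha-2}=-c\,\|q\|^{(\alpha-2)/(\alpha-1)}
\]
for a constant $c>0$. If $\alpha>2$, the formula also holds at $q=0$, where the function has a strict maximum. If $\alpha<2$, the exponent is negative, so the function is strictly concave on any subsegment that avoids $0$. In both cases Lemma \ref{lem:second} rules out marginal convexity. By Proposition \ref{prop:smooth}, weak monotonicity does not suffice.
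\end{proof}

\section{Details for Example \ref{eg:quartic}}
\label{app:example}

Here $q_y(\theta)=\theta+2\kappa\|\theta\|^2y$. The second term has Lipschitz constant at most $4|\kappa|\,\|y\|<1$ on $\Theta$, so the environment is twisted. A direct calculation gives
\begin{equation}
\label{e:quartic}
v_y(\theta)-v_z(\theta)=q_y(\theta)\cdot(y-z)-\kappa\|y-z\|^2\|\theta\|^2.
\end{equation}

Suppose $\kappa<0$, and take $y=0$ and $z\ne0$. Then $q_0(\theta)=\theta$, and along any diameter orthogonal to $z$ the difference \eqref{e:quartic} equals $|\kappa|\,\|z\|^2\|\theta\|^2$. This function is not quasiconcave, so marginal convexity fails.

Suppose $\kappa\ge0$, and fix $y$. For $q\in\R^n$ and $s\in[0,1]$, let $\chi_q(s):=s-\|q-2\kappa sy\|^2$. A number $s\in[0,1]$ is a root of $\chi_q$ exactly when $\theta:=q-2\kappa sy$ is a type with $\|\theta\|^2=s$, in which case $q_y(\theta)=q$. We have $\chi_q(0)\le0$, and at any root $\chi_q'(s)=1+4\kappa\,y\cdot\theta>0$. Hence $\chi_q(s)\ge0$ if and only if $q\in q_y(\Theta)$ and $s\ge\|q_y^{-1}(q)\|^2$. That is,
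\[
\big\{(q,s):q\in q_y(\Theta),\ \|q_y^{-1}(q)\|^2\le s\le1\big\}=\big\{(q,s):\|q-2\kappa sy\|^2\le s\le1\big\}.
\]
The set on the right is convex. So $q_y(\Theta)$ is convex, and $\|\theta\|^2$ is a convex function of $q_y(\theta)$. By \eqref{e:quartic}, $v_y-v_z$ is concave in $q_y(\theta)$, which gives marginal convexity. Proposition \ref{prop:smooth} now shows that weak monotonicity suffices exactly when $\kappa\ge0$.

Finally, let $\kappa>0$ and $z\ne0$. Along a diameter orthogonal to $z$ we have $v_z-v_0=\kappa\|z\|^2\|\theta\|^2$, so convex choice fails. When $n=2$, the indifference sets $\{v_z=v_{-z}\}$ and $\{v_z-v_0=\kappa\|z\|^2/4\}$ meet in exactly two types. Under any labeling of types with convex choice at all prices, both sets would be convex. So would their intersection, which is impossible for a set of two points.

\end{document}
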